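\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
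\newcommand{\str}{\operatorname{str}}
\newcommand{\Spinc}{\operatorname{Spin}^c}

\begin{document}

\title[Non-involutive Kuperberg invariants]{Non-involutive Kuperberg invariants for balanced sutured 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We associate an invariant of combed balanced sutured 3-manifolds to every finite dimensional Hopf superalgebra $H$, with no assumption on its antipode or its integrals. The invariant is twisted by a representation into $\Aut(H)$, and it contains the involutive invariants of L\'opez Neumann. Invariance follows from a Reidemeister--Singer theorem for combings. When $H$ is graded we obtain polynomials whose degrees bound the sutured Thurston norm from below. For Taft algebras they are not determined by Reidemeister torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a finite dimensional Hopf algebra over a field $\kk$, with antipode $S$. Kuperberg showed that contracting the structure tensors of $H$ along a Heegaard diagram gives an invariant of closed 3-manifolds. He did this first for involutive $H$, that is, when $S^2=\id$ \cite{Kup1}, and then for arbitrary $H$ at the price of a framing \cite{Kup2}. L\'opez Neumann \cite{LN1} extended the first construction to balanced sutured 3-manifolds, a class that includes link exteriors and Seifert surface complements. His input is an involutive Hopf superalgebra with a compatible pair of relative (co)integrals, and his invariant depends on a $\Spinc$ structure, a homology orientation and an abelian representation. In \cite{LN2} he allowed non-abelian representations and showed that exterior algebras give twisted Reidemeister torsion. Involutivity excludes the small quantum groups and their Borel parts, and removing it is proposed in \cite{LN2} as the way to go beyond torsion.

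In this paper we remove involutivity, together with every hypothesis on integrals.

\subsection{Main results}

A \emph{combing} of a balanced sutured manifold $(M,\gamma)$ is a nowhere vanishing vector field $v$ that is standard on $\partial M$. Let $E_v\to M$ be the oriented circle bundle of directions normal to $v$. A \emph{twisted representation} is a homomorphism $\rho:\pi_1(E_v)\to\Aut(H)$ that sends the fibre to $S^2$. If $H$ is involutive, this is just a representation of $\pi_1(M)$. The same is true for any $H$ once $v$ has been completed to a framing.

\begin{Theorem}\label{T1}
Let $H$ be any finite dimensional Hopf superalgebra over any field $\kk$. There is a topological invariant
\[
I_H^\rho(M,\gamma,v)\in\kk
\]
of a balanced sutured manifold $(M,\gamma)$ with a combing $v$ and a twisted representation $\rho$. It depends only on the homotopy class of $(v,\rho)$, and it has the following properties.
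\begin{enumerate}
\item Changing $v$ inside its $\Spinc$ structure multiplies it by a power of $\kappa\in\kk^\times$, the supertrace of $S^2$ on the line of right cointegrals.
\item Every invariant of \cite[Theorem 1]{LN1} is, up to sign, of the form $I_J^{\rho}(M,\gamma,v)$ for a finite dimensional involutive $J$.
\end{enumerate}
\end{Theorem}

The invariant is the supertrace of an explicit endomorphism of $H^{\otimes d}$, and its definition uses no integrals. It is read from a \emph{marked diagram}, which is a Heegaard diagram $(\Sigma,\ba,\bb)$ with a chosen crossing $x_i\in\alpha_i\cap\beta_i$ for each $i=1,\dots,d$. A marked diagram carries a combing. The \emph{marked moves} are the usual Heegaard moves, performed away from the $x_i$. The topological input for Theorem \ref{T1} is that no further move is needed.

\begin{Theorem}\label{T2}
Marked diagrams of $(M,\gamma)$ modulo marked moves are in bijection with homotopy classes of combings of $(M,\gamma)$.
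\end{Theorem}

Theorem \ref{thm:RS} is a refinement that keeps track of $\rho$. Given that result, invariance reduces to the Hopf algebra axioms.

Now let $H=H_0\oplus\dots\oplus H_r$ be $\mathbb N$-graded with $H_r\neq0$, and suppose that $\rho$ preserves degrees. Let $\Theta_t$ be the automorphism of $H\otimes\kk(t)$ that acts by $t^n$ in degree $n$. For $\phi\in H^1(M;\Z)$, the twisted representation $c\mapsto\rho(c)\Theta_t^{\phi(c)}$ gives a polynomial $I_H^{\rho,\phi}(M,\gamma,v)\in\kk[t^{\pm1}]$. Its \emph{degree} is the difference between its highest and lowest exponents, and is taken to be zero for the zero polynomial. Let $x^s$ be the sutured Thurston norm, recalled in Subsection \ref{ss:euler}.

\begin{Theorem}\label{T3}
For every balanced sutured manifold and all $v,\rho,\phi$ as above,
\[
\deg I_H^{\rho,\phi}(M,\gamma,v)\le r\cdot x^s(\phi).
\]
\end{Theorem}

For every Taft algebra the bound is attained on the trefoil. For Taft algebras of dimension at least $9$ the polynomial distinguishes the two trefoils (Corollary \ref{cor:trefoil}), which no twisted Reidemeister torsion does. So the question of \cite{LN1}, whether these invariants can see more than torsion, has a positive answer once involutivity is dropped.

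\subsection{Comparison to previous works}

The idea of letting a multipoint control the Kuperberg tensors is from \cite{LN1}. That rotation numbers should become powers of $S$ is due to Kuperberg \cite{Kup2}. Mihalache, Suzuki and Terashima \cite{MST} defined integral-free invariants of closed framed manifolds from arbitrary Hopf monoids, using the calculus of branched spines of Benedetti and Petronio \cite{BP}. D.~Thurston has announced joint work with van der Veen, following Kuperberg and R.~Thomas, on a correspondence between Hopf algebra expressions and framed sutured manifolds \cite{Thu}. We know that work only from its abstract.

On closed manifolds, the combing of a multipoint was defined by Huang and Ramos \cite{HR}, who also proved its invariance under Heegaard moves; see also Lescop \cite{Les}. The new part of Theorem \ref{T2} is the sufficiency of the moves. The quotient of the braid group that appears in the proof is a Heisenberg group, of the kind found in \cite{BGG}.

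Bounds as in Theorem \ref{T3} are known for torsion \cite{FK,FJR}. L\'opez Neumann and van der Veen \cite{LNV} proved the bound $2g(K)r$ for polynomials of knots in $S^3$ defined from twisted Drinfeld doubles, assuming that the double of $H$ is ribbon. These include the ADO polynomials; see \cite{LNV2} for more recent results on links in $S^3$. Theorem \ref{T3} has the same form, but it concerns all sutured manifolds and all cohomology classes, and needs no ribbon structure. We do not prove that our invariant agrees with those of \cite{Kup2,MST} on closed manifolds or with those of \cite{LNV} on knots. Remark \ref{rem:ado} gives one check of the latter.

\subsection{Structure of the paper}

Section \ref{s:alg} fixes algebraic conventions. Section \ref{s:top} introduces marked diagrams and proves Theorem \ref{T2}. The invariant is defined in Section \ref{s:inv}, and Theorem \ref{T1} is proved in Section \ref{s:proof}. Section \ref{s:norm} contains the proof of Theorem \ref{T3} and the examples.

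\section{Algebraic preliminaries}\label{s:alg}

We collect here the few facts on Hopf superalgebras that we use. References are \cite{Rad} and, for the super case, \cite{Kup2}.

\subsection{Hopf superalgebras}

From now on $H=(H,m,\eta,\Delta,\epsilon,S)$ is a finite dimensional Hopf superalgebra. We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$. Formulas in this notation stand for identities between tensor networks of super vector spaces, so Koszul signs are not displayed. The antipode is invertible and reverses both the product and the coproduct. We call such a map an \emph{anti-isomorphism}. We have
\begin{equation}\label{eq:Sinv}
S^{-1}(h_{(2)})h_{(1)}=\epsilon(h)1=h_{(2)}S^{-1}(h_{(1)}).
\end{equation}
The group $\Aut(H)$ consists of the even Hopf automorphisms. These commute with $S$, so $S^2$ is central in $\Aut(H)$.

\begin{example}\label{ex:taft}
Let $q\in\mathbb C$ be a primitive $N$-th root of unity, $N\ge 2$. The Taft algebra is generated by even elements $K,X$ with $K^N=1$, $X^N=0$ and $KX=qXK$. The element $K$ is group-like and $\Delta(X)=K\otimes X+X\otimes1$. It is graded by powers of $X$, with top degree $N-1$, and $S^2=\Theta_{q^{-1}}$. In terms of Gaussian binomial coefficients,
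\begin{equation}\label{eq:taft}
\Delta(X^nK^l)=\sum_{i+j=n}\binom ni_qX^iK^{j+l}\otimes X^jK^l .
\end{equation}
\end{example}

\subsection{Integrals and cointegrals}

A right cointegral $\Lambda\in H$ satisfies $\Lambda h=\epsilon(h)\Lambda$, and a right integral $\lambda\in H^*$ satisfies $\lambda(h_{(1)})h_{(2)}=\lambda(h)1$. Non-zero ones exist, are unique up to a scalar, and satisfy $\lambda(\Lambda)\ne0$. The following identities are standard. They are not used in the proof of invariance.

\begin{lemma}\label{lem:int}
For a suitable normalization of $\lambda$ we have
\begin{equation}\label{eq:frob}
\lambda(\Lambda_{(1)}y)\Lambda_{(2)}=S(y).
\end{equation}
Moreover, there are $a\in H$ and $\zeta\in H^*$ such that
\begin{equation}\label{eq:finger}
\Lambda_{(1)}S^{-3}(\Lambda_{(3)})\otimes\Lambda_{(2)}=a\otimes\Lambda,\qquad
\lambda\big(h_{(1)}\,y\,S^{-3}(h_{(2)})\big)=\zeta(h)\lambda(y).
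\end{equation}
\end{lemma}

\begin{proof}
We have $\Lambda_{(1)}y\otimes\Lambda_{(2)}=\Delta(\Lambda y_{(1)})(1\otimes S(y_{(2)}))=\Lambda_{(1)}\otimes\Lambda_{(2)}S(y)$, and applying $\lambda\otimes\id$ gives \eqref{eq:frob}. In the same way,
\[
\Lambda_{(1)}\otimes\Lambda_{(2)}h\otimes\Lambda_{(3)}=\Lambda_{(1)}S^{-1}(h_{(1)})\otimes\Lambda_{(2)}\otimes\Lambda_{(3)}S(h_{(2)}).
\]
Since $S^{-1}(h_{(1)})S^{-2}(h_{(2)})=\epsilon(h)1$, right multiplication by $1\otimes h$ acts by $\epsilon(h)$ on the first tensor in \eqref{eq:finger}. That tensor therefore lies in $H\otimes\Lambda$. The second identity is the first one for $H^*$.
\end{proof}

If $H$ is $\mathbb N$-graded with top degree $r$, then $\Lambda$ and $\lambda$ are homogeneous by uniqueness. By \eqref{eq:frob}, $\Lambda\in H_r$ and $\lambda$ is supported on $H_r$. Hence $a\in H_0$ and $\zeta$ is supported on $H_0$.

\section{Sutured manifolds and marked Heegaard diagrams}\label{s:top}

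We first define marked diagrams, their combings and their moves. In Subsection \ref{ss:braids} we study the action of braids on marked diagrams, and in Subsection \ref{ss:RS} we deduce Theorem \ref{T2}.

\subsection{Sutured manifolds and combings}

We follow the conventions of \cite{Juh,LN1}. Thus $M$ is compact and oriented, $\partial M=R_-\cup\gamma\cup R_+$ is non-empty, and $\gamma$ is a union of annuli with cores $s(\gamma)$. Being balanced means that $\chi(R_-)=\chi(R_+)$ and that every component of $\partial M$ contains a suture. We assume that $M$ is connected; otherwise one multiplies the invariants of the components.

A Heegaard diagram $(\Sigma,\ba,\bb)$ is embedded in $M$, with $\partial\Sigma=s(\gamma)$. The connected surface $\Sigma$ splits $M$ into compression bodies $U_\alpha\supset R_-$ and $U_\beta\supset R_+$, and we write $d=|\ba|=|\bb|$. Any two diagrams are related by ambient isotopies, isotopies of curves, handleslides, stabilizations and destabilizations \cite[Prop.~2.36]{JTZ}.

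Fix a vector field $v_0$ along $\partial M$ that points inwards on $R_-$, outwards on $R_+$, and from $R_-$ to $R_+$ along $\gamma$. A \emph{combing} is a continuous nowhere vanishing extension $v$ of $v_0$ to $M$. Homotopies are relative to $\partial M$. Two fields that are nowhere opposite are joined by the linear homotopy. The $\Spinc$ structure $s(v)$ is the class of $v$ up to homotopy outside a ball.

For a crossing $p\in\alpha_i\cap\beta_j$, let $\gamma_p$ be the arc through $p$ from the centre of the compressing disc of $\alpha_i$ to that of $\beta_j$. A \emph{multipoint} $\x$ is a set of $d$ crossings, one on each curve, and $\gamma_\x$ is the sum of its arcs. The $\Spinc$ structure $s(\x)$ is obtained by modifying the gradient field of the diagram near $\gamma_\x$. Up to a sign fixed by conventions,
\begin{equation}\label{eq:spinc}
PD\big(s(\x)-s(\y)\big)=[\gamma_\x-\gamma_\y]\in H_1(M),
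\end{equation}
see \cite[Lemma 4.7]{Juh}.

The bundle $E_v$ is the bundle of directions in $TM/\R v$, oriented by $M$ and $v$. We regard a twisted representation up to conjugation as a local system of Hopf superalgebras on $E_v$ whose monodromy around a fibre is $S^2$. Such a system is transported along any homotopy of $v$, and this defines homotopy of pairs $(v,\rho)$. If two combings agree outside a ball, their twisted representations correspond by restriction to the complement of the ball.

\begin{remark}
Suppose that $\chi(R_-)=\chi(R_+)$ holds on each component of $\partial M$, as for link exteriors or when $\partial M$ is connected. In any framing of $M$, the map $v_0:\partial M\to S^2$ then has degree zero on each component. So the framing can be deformed until its first vector $v$ is a combing. Then $E_v$ is trivialized, and every homomorphism $\pi_1(M)\to\Aut(H)$ gives a twisted representation.
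\end{remark}

\subsection{Marked diagrams}

A \emph{marked diagram} $\HH=(\Sigma,\ba,\bb,\x)$ is a Heegaard diagram with a multipoint, numbered so that $x_i\in\alpha_i\cap\beta_i$. We fix a collar of $\Sigma$ with vertical field $\nn$ pointing into $U_\beta$. We also fix disjoint \emph{marked discs} $\DD_i=\{|z|\le1\}$ centred at the $x_i$. The oriented coordinate $z$ is defined up to sign, and the curves meet $\DD_i$ only in its real diameter, which lies on $\alpha_i$, and its imaginary diameter, which lies on $\beta_i$. These choices are unique up to ambient isotopy.

Define a vector field $u_\x$ along $\Sigma$ by $u_\x=\nn$ outside the marked discs and
\begin{equation}\label{eq:u}
u_\x(z)=\sin(\pi|z|)\frac{\bar z}{|z|}-\cos(\pi|z|)\,\nn\qquad\text{on }\DD_i .
\end{equation}
This field is invariant under $z\mapsto-z$ and under $z\mapsto\bar z$.

Choose compressing discs for all curves, vertical in the collar. Cutting $U_\alpha$ and $U_\beta$ along them gives manifolds with corners $W_-\cong R_-\times I$ and $W_+\cong R_+\times I$. A \emph{product field} on $W_-$ is a vector field that extends $v_0$, points strictly outwards through all faces created by cutting along $\Sigma$ and the discs, and whose orbits all run from $R_-$ to these faces. We also require its $\operatorname{Im}z$-component to be non-zero on each half of each $\DD_i$. Product fields on $W_+$ are defined symmetrically: they point inwards through the new faces, and $\operatorname{Re}z$ replaces $\operatorname{Im}z$.

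\begin{definition}\label{def:carried}
A combing is \emph{carried} by $\HH$ if, after a homotopy relative to $\Sigma\cup\partial M$, it equals $u_\x$ on $\Sigma$, is tangent to the compressing discs, and is nowhere opposite to some product fields on $W_\pm$.
\end{definition}

\begin{lemma}\label{lem:carried}
Every marked diagram carries a combing, which is unique up to homotopy relative to $\Sigma\cup\partial M$. Its $\Spinc$ structure is $s(\x)$.
\end{lemma}

\begin{proof}
Along $\alpha_i$ the field $u_\x$ is tangent to the compressing disc. It is the outward normal, except that in $\DD_i$ it makes one full turn, in the sense opposite to that of the outward normal. Its winding number is therefore zero, so its nowhere vanishing tangent extensions form a non-empty contractible space. The same holds for $\beta_i$.

On the upper half of $\DD_i$, the $\operatorname{Im}z$-component of $u_\x$ is $\le0$ and that of a product field on $W_-$ is $<0$. The other halves, and $W_+$, are similar. So the field constructed so far is nowhere opposite to the product fields on $\partial W_\pm$. Since a punctured sphere is contractible, it extends with this property, uniquely up to homotopy.

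The compressing discs are unique up to isotopy, because compression bodies are irreducible. Any two product fields are joined by a path of product fields. Indeed, the boundary conditions are convex, and a diffeomorphism of $R_\pm\times I$ fixing $R_\pm\times\{0\}\cup\partial R_\pm\times I$ pointwise is isotopic to the identity through such maps \cite[Lemma 3.5]{Wal}. This proves uniqueness.

Finally, outside balls around the arcs $\gamma_{x_i}$ we may take the combing radial on the compressing discs and close to the gradient field. So it represents $s(\x)$.
\end{proof}

\subsection{Marked moves}

The \emph{marked moves} are the following operations and their inverses.
\begin{itemize}
\item[(M0)] An ambient isotopy of $M$ relative to $\partial M$.
\item[(M1)] An isotopy of $\ba$ or $\bb$ supported outside the marked discs.
\item[(M2)] A handleslide outside the marked discs. When $\alpha_j$ slides over $\alpha_i$, it keeps its marked point, and the parallel copy of $\alpha_i$ goes around $\DD_i$. Similarly for $\bb$.
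\item[(M3)] A stabilization, in which the new crossing is marked.
\end{itemize}

\begin{lemma}\label{lem:moves}
Marked moves preserve the homotopy class of the carried combing. For \textup{(M1)} and \textup{(M2)} the homotopy can be taken relative to $\Sigma$. For \textup{(M3)} it can be supported in the ball where the stabilization takes place.
\end{lemma}

\begin{proof}
This is clear for (M0). For (M1), extend the isotopy to the relevant compression body.

Consider a slide of $\alpha_j$ over $\alpha_i$. A regular neighbourhood of the two curves, their marked discs and the band is a pair of pants. Its boundary curves bound three discs that cut off a ball $B\subset U_\alpha$, which contains the old and the new compressing discs. The pair of pants has a reflection fixing the core of the band and acting as $z\mapsto-\bar z$ on both marked discs. It extends to a reflection $\iota$ of $B$ preserving all these compressing discs. For a stabilization, let $B$ be the ball in which it takes place, and let $\iota$ be the reflection in the plane of the new $\alpha$-disc. It preserves both diagrams and acts as $z\mapsto\bar z$ on the new marked disc.

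In both cases, choose product fields for the two diagrams that are $\iota$-invariant in $B$ and equal outside $B$. The carried combings $v,v'$ can then be chosen equal outside $B$ and $\iota$-invariant on $\partial B$. Inside $B$, each is determined up to homotopy relative to $\partial B$ by $\iota$-invariant conditions. Thus $\iota_*v\simeq v$ and $\iota_*v'\simeq v'$. On the other hand, $\iota_*$ changes the sign of the difference $v-v'\in\pi_3(S^2)=\Z$: reflecting the source negates the Hopf invariant, and reflecting the target preserves it. So the difference is zero.
\end{proof}

A \emph{presentation} of a homotopy class of pairs is a couple $(\HH,\cA)$, where $\HH$ carries $v$ for some $(v,\rho)$ in the class and $\cA$ is the restriction of the local system $\rho$ to $E_v|_\Sigma$, up to isomorphism. A presentation determines the class, by Lemma \ref{lem:carried} and because $\pi_1(E_v|_\Sigma)\to\pi_1(E_v)$ is onto. By Lemma \ref{lem:moves}, marked moves act on the presentations of a given class. The moves (M1) and (M2) do not change $\cA$, and (M3) changes it only where the surface changes.

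\subsection{Braids}\label{ss:braids}

Fix $\Sigma$ with $d\ge2$ marked discs. Let $G$ be the fundamental group of the space of unordered configurations of $d$ marked discs in $\Sigma$. Up to homotopy, this is the space of $d$ points, each with a tangent line (the real axis). An element $g\in G$ extends to an isotopy $g_s$ of $\Sigma$, and we write products as compositions. We set
\[
g\HH=(\Sigma,g_1(\ba),\bb,\x),
\]
which is well defined up to (M1).

Let $\Gamma$ be the space of nowhere vanishing sections of $T\Sigma\oplus\R\nn$ equal to $\nn$ on $\partial\Sigma$. Applying \eqref{eq:u} to a moving configuration gives a homomorphism
\[
\Psi:G\to\pi_1(\Gamma,u_\x).
\]

We need two kinds of elements of $G$. Let $\tau_i$ be the counterclockwise rotation of $\DD_i$ by $\pi$. An \emph{edge} is an embedded oriented arc $\delta$ joining two different marked points, which meets their discs in imaginary radii and avoids the other marked discs. In a thin neighbourhood of $\delta$, draw a triangle with three cusps $P_1,P_2,P_3$ in counterclockwise order, whose side $P_1P_2$ is $\delta$. Let $b_\delta\in G$ move a point from $P_2$ to $P_3$, then a point from $P_1$ to $P_2$, and then a point from $P_3$ to $P_1$. The points move along the sides, with their lines normal to the sides. The underlying braid is a half twist, and $gb_\delta g^{-1}=b_{g\delta}$. If $\delta$ joins $x_i$ and $x_j$, then $b_\delta$ exchanges their discs, so
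\begin{equation}\label{eq:tau}
b_{\tau_i\delta}\,b_\delta^{-1}=\tau_i\tau_j^{-1}.
\end{equation}

\begin{lemma}\label{lem:psi}
The map $\Psi$ is surjective, and its kernel is generated by the elements $b_\delta$.
\end{lemma}

\begin{proof}
Trivialize $T\Sigma$, so that loops in $\Gamma$ become maps $\Sigma\times I\to S^2$ with fixed boundary values. The Pontryagin construction gives an exact sequence
\[
0\to\pi_3(S^2)\to\pi_1(\Gamma)\to H_1(\Sigma)\to0 .
\]
The map to $H_1(\Sigma)$ takes the class of the preimage of $-\nn$, and $\pi_3(S^2)$ injects because $H_2(\Sigma)=0$. For $\Psi(g)$ this preimage is the braid $g$. Since $u_\x=\pi\bar z-\nn$ to first order at a marked point, the framing of the preimage turns twice as fast as the lines, in the same direction. So if $g$ is supported in a disc, then $\Psi(g)\in\pi_3(S^2)=\Z$ is, for a suitable choice of generator,
\begin{equation}\label{eq:hopf}
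(\text{algebraic number of counterclockwise half twists})+\tfrac1\pi(\text{total rotation of the lines}).
\end{equation}
Thus $\Psi(\tau_i)$ is a generator. Along each side of a symmetric cusped triangle the line turns by $-\pi/3$, so $\Psi(b_\delta)=1-1=0$.

Let $G_0$ be the subgroup generated by the $b_\delta$, which is normal. By \eqref{eq:tau}, $G_0\langle\tau_1\rangle$ contains every $\tau_i$. The quotient of $G$ by this subgroup is the braid group of $\Sigma$ modulo all half twists. This is $\pi_1(\operatorname{Sym}^d\Sigma)=H_1(\Sigma)$, as $d\ge2$. Comparing with the exact sequence shows that $G/G_0\to\pi_1(\Gamma)$ is an isomorphism.
\end{proof}

The next lemma is the main step. It shows that the kernel of $\Psi$ acts by marked moves.

\begin{lemma}\label{lem:key}
For any marked diagram $\HH$ and edge $\delta$, the diagram $b_\delta\HH$ is obtained from $\HH$ by a stabilization, moves \textup{(M1)} and \textup{(M2)} on the $\alpha$-curves, and the inverse of the same stabilization.
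\end{lemma}

\begin{proof}
Write $\ba\sim\ba'$ if the two systems are related by (M1) and (M2). Diffeomorphisms preserve this relation, so the elements $g$ with $g\ba\sim\ba$ form a subgroup.

\emph{Step 1: $b_\delta\ba\sim\ba$ if the interior of $\delta$ misses $\ba$.} Let $c_1\ni P_1$ and $c_2\ni P_2$ be the curves at the ends of $\delta$. With their band sum $c_3$ along $\delta$ they bound a pair of pants. Place the cusped triangle in it, with $P_3\in c_3$. Sliding $c_2$ over $c_1$ gives, up to (M1), the curve $c_3$ with a finger pushed along the side $P_3P_2$. So this slide, followed by the motion of the marked point from $P_2$ to $P_3$, turns the pair $(c_1,c_2)$ into $(c_1,c_3)$. In the same way, the next two stages of $b_\delta$, each preceded by a handleslide, give $(c_2,c_3)$ and then $(c_2,c_1)$. We are back at $\ba$, so $b_\delta\ba\sim\ba$.

\emph{Step 2: $b_\delta\ba\sim\ba$ if the interior of $\delta$ misses the curve $c$ at one of its ends.} Take the intersection of the interior of $\delta$ with $\ba$ that is closest to $c$, and slide that strand over $c$ along $\delta$. This removes the intersection. It creates no new one, because $c$ misses the interior of $\delta$. Repeating, we reach $\ba'\sim\ba$ to which Step 1 applies. Then $b_\delta\ba\sim b_\delta\ba'\sim\ba'\sim\ba$.

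\emph{Step 3: the general case.} Say $\delta$ joins $x_1$ and $x_2$. Stabilize next to $\delta$, outside the support of $b_\delta$, and call the new curve and point $\alpha_0$ and $x_0$. There is a disc $B$ containing the support of $b_\delta$ and exactly the marked discs $\DD_0,\DD_1,\DD_2$, with the following property. It contains edges $\delta_1,\delta_2$ from $x_0$ to $x_1,x_2$ that are disjoint outside $\DD_0$ and whose interiors miss $\alpha_0$. Indeed, follow a path from $x_0$ to $\delta$ that avoids $\alpha_0$, and then follow $\delta$ in either direction.

Step 2 applies to $\delta_j$ and to $\tau_j\delta_j$ for $j=1,2$. By \eqref{eq:tau}, the class of the stabilized system is therefore fixed by $b_{\delta_1}$, $b_{\delta_2}$, $\tau_1\tau_0^{-1}$ and $\tau_2\tau_0^{-1}$. The half twists along $\delta_1,\delta_2$ generate the three-strand braid group of $B$. So $b_\delta$ is a word in $b_{\delta_1},b_{\delta_2}$ times $\tau_0^{k_0}\tau_1^{k_1}\tau_2^{k_2}$, and $k_0+k_1+k_2=0$ by \eqref{eq:hopf}. Hence $b_\delta$ also fixes this class.
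\end{proof}

\subsection{The Reidemeister--Singer theorem for combings}\label{ss:RS}

\begin{theorem}\label{thm:RS}
Every homotopy class of pairs $(v,\rho)$ has a presentation, and any two of its presentations are related by marked moves.
\end{theorem}

Taking $H=\kk$ and using Lemma \ref{lem:moves} gives Theorem \ref{T2}.

\begin{proof}
Fix a marked diagram $\HH$ with $d\ge2$. We first prove two statements.
\begin{itemize}
\item[(a)] Every class has a presentation on $g\HH$ for some $g\in G$.
\item[(b)] Presentations of the same class on $\HH$ and on $g\HH$ are related by marked moves.
\end{itemize}

Let $C=\Sigma\times[0,1]\subset U_\alpha$ be a collar of $\Sigma=\Sigma\times\{1\}$, and let $Y$ be the closure of $M\setminus C$. Around each of the $2d$ compressing discs of $Y$ choose a handle $D^2\times[-2,2]$, with the marked disc in $\partial D^2\times[-1,1]$. Choose a combing $w$ carried by $\HH$ that equals $u_\x$ on each level of $C$ and satisfies the conditions of Definition \ref{def:carried} on $Y$. We may take $w$ and the product fields rotationally symmetric on $D^2\times\{1\le|s|\le2\}$. At the two points $(0,\pm1)$, the vectors of $w$ are then tangent to the core and opposite to each other.

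For $g\in G$ let $w_g$ equal $w$ on $Y$ and $u_{g_s\x}$ on $\Sigma\times\{s\}$. On $U_\alpha$, this differs only by a shear from the image of $w$ under the diffeomorphism given on $C$ by $(p,s)\mapsto(g_s(p),s)$. Fields that differ by a shear are nowhere opposite, and we do not distinguish them. Thus $w_g$ is carried by $g\HH$.

The manifold $Y$ deformation retracts onto the union of $Y\cap\partial M$ and the $2d$ cores, extended to $R_\pm$. So the space $\mathcal V$ of nowhere vanishing fields on $Y$ equal to $v_0$ on $Y\cap\partial M$ is homotopy equivalent to $(\Omega S^2)^{2d}$. It is connected, with fundamental group $\Z^{2d}$. Restriction of combings to $Y$ is a fibration over $\mathcal V$. Its fibre is the loop space of $\Gamma$, and $w_g$ lies in the component $\Psi(g)$ of the fibre. Since $\mathcal V$ is connected and $\Psi$ is onto, (a) follows.

For (b), take a homotopy from $(w,\rho)$ to $(w_g,\rho')$. It restricts to a loop in $\mathcal V$, which we now correct. For each handle, consider the ambient isotopy that rotates $D^2\times[-1,1]$ by a full turn and is damped out in the rest of the handle and across $C$, preserving the levels of $C$. This is a move (M0), and it takes $(g\HH,w_g)$ to a couple $(g'\HH,w_{g'})$ of the same form. On the core of that handle, $w$ traces a path between two poles of $S^2$, and the isotopy rotates this path once about the polar axis. This sweeps out $S^2$ with degree $\pm1$, and the other cores are not affected. So these $2d$ isotopies give a basis of $\pi_1(\mathcal V)$.

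After such moves we may assume that our loop in $\mathcal V$ is null-homotopic. The homotopy can then be deformed, with fixed ends, to one that is constant on $Y$. It follows that $\Psi(g)=1$ and, since $\Sigma\subset Y$, that $\rho$ and $\rho'$ have the same restriction $\cA$ over $\Sigma$. By Lemmas \ref{lem:psi} and \ref{lem:key}, $\HH$ and $g\HH$ are related by marked moves. Each use of Lemma \ref{lem:key} leaves $\cA$ unchanged outside a disc, hence unchanged. This proves (b).

Since $\Sigma$ is connected, any Heegaard diagram acquires a multipoint after an isotopy of $\ba$. So (a) proves existence. Next, consider a marked diagram on $\Sigma$ whose curves are isotopic to those of $\HH$. By (M0) we can make its $\beta$-curves and marked discs agree with those of $\HH$. An isotopy between the $\alpha$-curves can be completed by sliding the marked discs along the curves, so the diagram is then of the form $g\HH$. By (b), all presentations of our class on a given Heegaard diagram with $d\ge2$, taken up to isotopy of the curves, are equivalent.

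Finally, join the Heegaard diagrams of two arbitrary presentations by a sequence of Heegaard moves. Stabilizing everything twice near $\partial\Sigma$, we may assume $d\ge2$ throughout. For each move choose, by (a), a presentation on the diagram before the move, where we read a destabilization backwards. For a stabilization we take all isotopies and braids away from the stabilization disc, and for a handleslide we push the band off the marked discs. The move then becomes a marked move. Together with the previous paragraph, this proves the theorem.
\end{proof}

\section{The invariant}\label{s:inv}

In this section we attach a scalar $Z_H(\HH,\cA)$ to a presentation, and we give local formulas for computing it.

\subsection{Tensors associated to marked diagrams}

Orient all curves arbitrarily, and use a metric on $\Sigma$ that is standard on the marked discs and makes all crossings orthogonal. Write $E=E_v|_\Sigma$. Along a curve $c\in\ba\cup\bb$, the left normal $\nu_c$ in $\Sigma$ is orthogonal to $u_\x$, so it lifts $c$ to $E$. This lift extends over the compressing disc, because $v$ may be taken tangent to that disc. Hence $\cA$ has trivial monodromy along it. Let $H_c\cong H$ be the Hopf superalgebra of flat sections along the lift.

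Let $p\in\alpha\cap\beta$ be any crossing, marked or not. In the oriented circle $E_p$, rotate $\nu_\alpha$ to $\nu_\beta$ through an angle $\pi/2+k\pi$ with $k\in\Z$, and set
\[
T_p=S^{-k}\circ(\text{parallel transport along this rotation}):H_\alpha\to H_\beta .
\]
This does not depend on the choice of $k$, since a full turn has monodromy $S^2$. At an unmarked crossing, $T_p$ is an isomorphism if $p$ is positive and an anti-isomorphism if $p$ is negative. At a marked crossing the opposite holds, since $v=-\nn$ there.

\begin{definition}\label{def:Z}
Let $\Phi$ be the endomorphism of $H_{\alpha_1}\otimes\dots\otimes H_{\alpha_d}$ obtained as follows.
\begin{enumerate}
\item Apply to each $H_{\alpha_i}$ the iterated coproduct, with one leg for each unmarked crossing of $\alpha_i$, in the order met when starting from $x_i$.
\item Apply $T_p$ to the leg at $p$.
\item Multiply the legs lying on each $\beta_j$, in the order met when starting from $x_j$.
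\item Apply $T_{x_j}^{-1}:H_{\beta_j}\to H_{\alpha_j}$ for each $j$.
\end{enumerate}
A coproduct with no legs is $\epsilon$, and an empty product is $1$. We set
\[
Z_H(\HH,\cA)=\str(\Phi).
\]
\end{definition}

All maps involved are even, so this does not depend on the numbering of the marked points. We view it as a closed tensor network, and we may replace any part of the network by an equal tensor.

\subsection{Local coordinates}\label{ss:local}

Over a disc in $\Sigma$, choose a positively oriented angle coordinate $\omega$ on $E$, and trivialize $\cA$ on the cover where $\omega$ is real. For a strand $c$ in this disc, a continuous real determination $\omega_c$ of the angle of $\nu_c$ identifies $H_c$ with $H$. By definition,
\begin{equation}\label{eq:T}
T_p=S^{\frac12+\frac{\omega_\alpha(p)-\omega_\beta(p)}{\pi}} .
\end{equation}

\begin{lemma}\label{lem:local}
Orient $\alpha_i$ and $\beta_i$ as the real and imaginary axes of $\DD_i$. Near $\DD_i$ there is an angle coordinate $\omega$ with the following properties.
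\begin{enumerate}
\item In $\DD_i$ we can take $\omega_{\alpha_i}=\pi/2$ and $\omega_{\beta_i}=0$. In particular $T_{x_i}=S$.
\item At a point with $|z|\ge1$ and $\arg z=\theta$, the tangent direction $e^{i\sigma}$ has $\omega=\sigma+2\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along the ray $\arg z=\theta$, the vector $u_\x$ is obtained from $-\nn$ by rotating through the angle $\pi|z|$ about the horizontal axis $\R\, ie^{-i\theta}$. These rotations trivialize $E$ over $\DD_i$. At the centre, where $E$ has the orientation opposite to that of $\Sigma$, give the direction $e^{i\sigma_0}$ the coordinate $\omega=\pi-\sigma_0$. At $|z|=1$ the rotation acts on $T\Sigma$ as the reflection in its axis, so it sends $e^{i\sigma_0}$ to $e^{i(\pi-2\theta-\sigma_0)}$. This gives (2) on $\partial\DD_i$, and we use the same formula outside. Along each of the two diameters the normal of the curve lies on the axis of rotation, which gives (1).
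\end{proof}

For example, let $p$ be the other corner of an empty bigon at $x_i$, so that one of the curves turns by $\pm\pi$ between $\DD_i$ and $p$. Then \eqref{eq:T} and Lemma \ref{lem:local} give
\begin{equation}\label{eq:bigon}
T_p=\begin{cases}S^3&\text{if the bigon is in the first or third quadrant at }x_i,\\ S^{-1}&\text{if it is in the second or fourth quadrant.}\end{cases}
\end{equation}

\section{Proof of invariance}\label{s:proof}

We now prove Theorem \ref{T1}. The three subsections treat invariance, property (1) and property (2) in turn.

\subsection{Invariance under marked moves}

\begin{lemma}\label{lem:or}
The scalar $Z_H(\HH,\cA)$ does not depend on the orientations of the curves.
\end{lemma}

\begin{proof}
Let $\bar c$ be the curve $c$ reversed. Rotating $\nu_c$ by $\pi$ in every fibre and then applying $S^{-1}$ gives an anti-isomorphism $f:H_c\to H_{\bar c}$. At every crossing $p$ of $c$, marked or not, the new crossing map is $T_pf^{-1}$ if $c\in\ba$ and $fT_p$ if $c\in\bb$. The order of the unmarked crossings of $c$ is reversed, and $f$ reverses products and coproducts. So $f$ cancels from the network.
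\end{proof}

\begin{proposition}\label{prop:inv}
The scalar $Z_H(\HH,\cA)$ is invariant under marked moves.
\end{proposition}

\begin{proof}
There is nothing to prove for (M0). We use Lemma \ref{lem:or} freely.

\emph{Isotopy.} It suffices to remove a bigon that is disjoint from the marked discs. Orient both curves from one corner $p$ to the other corner $p'$, where $p$ is chosen so that it is positive. We may take $\beta$ straight, and then $\alpha$ turns left by $\pi$. By \eqref{eq:T} we can choose coordinates with $T_p=\id$ and $T_{p'}=S$. The bigon contributes $h_{(1)}S(h_{(2)})=\epsilon(h)1$, so it can be removed.

\emph{Sliding $\alpha_j$ over $\alpha_i$.} Orient $\alpha_i$ so that its parallel copy is on its left, $\beta_i$ so that $x_i$ is positive, and $\alpha_j$ so that the copy runs in the direction of $\alpha_i$. By isotopy invariance we may assume that the band misses $\bb$ and is attached just after $\DD_i$. The old crossings keep their maps. The new crossings are consecutive on the new curve. First comes a partner for each unmarked crossing of $\alpha_i$, and then comes a crossing $p'$ just above $\DD_i$, which is the first crossing of $\beta_i$ after $x_i$. By coassociativity, they share one leg $h$ of the coproduct along $\alpha_j$, with $h_{(1)}$ going to the partners and $h_{(2)}$ to $p'$.

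Identify the algebras of $\alpha_i$ and its copy by transport across the strip between them, so that partners have equal crossing maps. At a positive crossing the $\beta$-curve meets $\alpha_i$ before the copy. At a negative one the order is reversed, and the crossing map is an anti-isomorphism. Since $\Delta$ is multiplicative, the partners amount to multiplying the input of $\alpha_i$ on the right by $h_{(1)}$.

In the coordinates of Lemma \ref{lem:local}, the copy arrives at $\theta=\pi$ with $\omega=\pi/2$. At $p'$ it has the same direction and $\theta=\pi/2$, so $\omega=-\pi/2$ and $T_{p'}=\id$. Let $y$ be the product along the rest of $\beta_i$. The element fed into the coproduct of $\alpha_i$ is now
\[
S^{-1}(h_{(2)}y)\,h_{(1)}=S^{-1}(y)\,S^{-1}(h_{(2)})h_{(1)}=\epsilon(h)\,S^{-1}(y)
\]
by \eqref{eq:Sinv}. This is the network before the slide.

\emph{Sliding $\beta_j$ over $\beta_i$.} Proceed in the same way, with the copy on the right of $\beta_i$. Its last crossing $p'$ is the first crossing of $\alpha_i$ after $x_i$. The copy has $\omega=0$ at $\theta=-\pi/2$, hence $\omega=\pi$ at $p'$, and again $T_{p'}=\id$. If $y$ is the old product along $\beta_i$, then $\beta_i$ now receives $y_{(1)}$ and the partners contribute $y_{(2)}$ to the copy. The first leg of $\Delta(S^{-1}(y_{(1)}))$ goes to $p'$. So the copy and the rest of $\alpha_i$ receive
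\[
y_{(3)}S^{-1}(y_{(2)})\otimes S^{-1}(y_{(1)})=1\otimes S^{-1}(y),
\]
which is again the network before the slide.

\emph{Stabilization.} This replaces $\Phi$ by $\Phi\otimes\eta\epsilon$, and $\str(\eta\epsilon)=1$.
\end{proof}

\begin{definition}
We set $I_H^\rho(M,\gamma,v)=Z_H(\HH,\cA)$, where $(\HH,\cA)$ is any presentation of the homotopy class of $(v,\rho)$.
\end{definition}

This is well defined by Theorem \ref{thm:RS} and Proposition \ref{prop:inv}. An orientation-preserving diffeomorphism of sutured manifolds takes presentations to presentations, so it is a topological invariant.

\subsection{Dependence on the combing}

Put $\lambda'=\lambda\circ S^{-2}$, which is again a right integral. By \eqref{eq:frob},
\begin{equation}\label{eq:vertex}
S^{-1}(y)=\lambda'\big(S^2(\Lambda_{(1)})y\big)\Lambda_{(2)} .
\end{equation}

\begin{lemma}\label{lem:rank}
Suppose that there is an empty bigon in the first quadrant at $x_i$. In the coordinates of Lemma \ref{lem:local}, its two corners together contribute the map $Q(y)=\lambda'(y)\Lambda$ from the product along the rest of $\beta_i$ to the coproduct along the rest of $\alpha_i$.
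\end{lemma}

\begin{proof}
The other corner is the first unmarked crossing of both curves. By \eqref{eq:bigon} and \eqref{eq:vertex} we get $\lambda'\big(S^2(\Lambda_{(1)})S^3(\Lambda_{(2)})y\big)\Lambda_{(3)}=\lambda'(y)\Lambda$.
\end{proof}

\begin{proposition}\label{prop:kappa}
If $(v',\rho')$ agrees with $(v,\rho)$ outside a ball and differs from it there by $k\in\Z=\pi_3(S^2)$, for a suitable universal choice of generator, then
\[
I_H^{\rho'}(M,\gamma,v')=\kappa^k\,I_H^\rho(M,\gamma,v).
\]
\end{proposition}

\begin{proof}
It suffices to treat $k=1$, and the position of the ball does not matter. Stabilize a presentation of $(v,\rho)$ and apply $\tau_0^{-1}$, where $x_0$ is the new marked point. By \eqref{eq:hopf} and the construction of $w_g$, this changes the combing by a generator of $\pi_3(S^2)$ in a ball. The two new curves now meet in $x_0$ and in two more points, forming empty bigons in the first and third quadrants. They meet no other curves. By Lemma \ref{lem:rank} and \eqref{eq:bigon}, the scalar is multiplied by $\str(QS^3)$.

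The image of $QS^3$ lies in $\kk\Lambda$. On left cointegrals \eqref{eq:vertex} reads $S^{-1}=Q$. As $S^3(\Lambda)$ is a left cointegral, $QS^3(\Lambda)=S^2(\Lambda)$. Hence $\str(QS^3)=\kappa$.
\end{proof}

This proves property (1) of Theorem \ref{T1}.

\subsection{The involutive case}

Suppose that $S^2=\id$, so that $\rho$ is a local system on $M$. Orient the curves so that all $x_i$ are positive, and substitute \eqref{eq:frob} at each marked point. Up to a sign from reordering odd (co)integrals, $Z_H$ becomes the following contraction:
\begin{itemize}
\item[$(*)$] Comultiply $\Lambda$ along each $\alpha_i$, and multiply along each $\beta_i$ and apply $\lambda$, using all crossings and starting with $x_i$. At a crossing $p$ apply the transport along $\gamma_p$, composed with $S$ if $p$ is negative.
\end{itemize}
For two-sided (co)integrals this is the twisted contraction used in \cite{LN2}. We now reduce the general setting of \cite{LN1} to it.

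In that setting, $\tilde H$ is an involutive Hopf superalgebra, possibly of infinite dimension. It has Hopf subalgebras $A,B$ with Hopf retractions $\pi_A,\pi_B$, where $\pi_A$ is cocentral, $B$ is central and $\pi_B|_A$ is trivial. There is an $A$-colinear map $\iota:A\to\tilde H$ and a $B$-linear map $\mu:\tilde H\to B$ such that, for $f\in A$ and $h\in\tilde H$,
\begin{equation}\label{eq:rel}
\iota(f)h=\iota(f\pi_A(h)),\qquad\mu(h_{(1)})\otimes h_{(2)}=\Delta\mu(h),\qquad\epsilon\mu\iota(1)=1 .
\end{equation}
The representation is a pair $(\varphi,\psi)$ of homomorphisms from $H_1(M)$ to the group-likes of $A$ and to the characters of $B$. We extend characters of $B$ to $\tilde H$ by $\pi_B$. Write $\Ad_g(h)=ghg^{-1}$ and $\Ad_\chi(h)=\chi(h_{(1)})h_{(2)}\chi^{-1}(h_{(3)})$.

\begin{proposition}
Let $J$ be the image in $\tilde H/B^+\tilde H$ of the coinvariants of $\pi_A$, where $B^+=\ker\epsilon|_B$. Then $J$ is a finite dimensional Hopf superalgebra, $\rho(c)=\Ad_{\varphi(c)}^{-1}\Ad_{\psi(c)}$ is a representation into $\Aut(J)$, and the invariant of \cite[Theorem 1]{LN1} at the $\Spinc$ structure $s(v)$ equals $\pm I_J^\rho(M,\gamma,v)$.
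\end{proposition}

\begin{proof}
By cocentrality, the left and right coinvariants coincide and form a normal Hopf subalgebra. By centrality, $B^+\tilde H$ is a Hopf ideal. Both are preserved by the commuting automorphisms $\Ad_g$ and $\Ad_\chi$, so $J$ and $\rho$ are defined. The element $\Lambda=\iota(1)$ is coinvariant, and $\lambda=\epsilon\mu$ vanishes on $B^+\tilde H$. By \eqref{eq:rel} they induce a right cointegral and a right integral of $J$ with $\lambda(\Lambda)=1$. The proof of \eqref{eq:frob} shows that the antipode of $J$ has finite rank. It is an involution, so $\dim J<\infty$.

Choose a marked diagram carrying $v$, with all $x_i$ positive. At $s(\x)$, the invariant of \cite{LN1} is, up to sign, the contraction defined in \cite[\S4.1]{LN1} with basepoints just before the $x_i$. (If $R_-$ is disconnected one first attaches product handles, which does not change the closed curves.) In that contraction, closed curves carry $\iota(g)$ or $\chi\mu$, and auxiliary arcs carry $g$ or $\chi$. Here $g$ and $\chi$ are the values of $\varphi$ and $\psi$ on the dual homology classes. By \eqref{eq:rel},
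\[
\iota(g)=\Lambda g,\qquad\chi\mu(h)=\lambda(h_{(1)})\chi(h_{(2)}),
\]
and $\chi(g)=1$. So the contraction is the untwisted one for $\Lambda$ and $\lambda$, with group-likes inserted along each $\beta$-curve and characters inserted along each $\alpha$-curve. The insertions spell the word of that curve in the dual classes.

Move all insertions to the ends of the curves. There they cancel, since each curve is null-homologous in $M$. This leaves at each crossing $p\in\alpha\cap\beta$ the automorphism $\Ad_{\varphi(\bar\beta_p)}\Ad_{\psi(\bar\alpha_p)}$, where $\bar\alpha_p,\bar\beta_p$ are the initial subwords that $p$ contributes to the Fox derivatives. The resulting contraction can be computed in $J$. The homology class of a cycle $\sum n_p\gamma_p$ is $\prod\bar\alpha_p^{\,n_p}=\prod\bar\beta_p^{\,-n_p}$, by the intersection count of \cite[\S4.2]{LN1}. Hence, in suitable trivializations, these automorphisms are the transports of $\rho$ along the arcs $\gamma_p$. We have arrived at $(*)$.
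\end{proof}

This completes the proof of Theorem \ref{T1}.

\section{The Thurston norm of sutured manifolds}\label{s:norm}

In this section $H$ is $\mathbb N$-graded with top degree $r$, and $\rho$ preserves degrees. We first express the exponents of $I_H^{\rho,\phi}$ through the multipoints of an arbitrary diagram. We then choose a diagram adapted to a surface, and we end with some corollaries.

\subsection{Exponents and multipoints}

Let $[F]\in H_2(M,\partial M)$ be Poincar\'e dual to $\phi$. In the next statement, the diagram need not have any multipoint in the $\Spinc$ structure of $v$.

\begin{proposition}\label{prop:support}
Let $\HH_0$ be any Heegaard diagram of $(M,\gamma)$. If $t^m$ occurs in $I_H^{\rho,\phi}(M,\gamma,v)$, then $\HH_0$ has multipoints $\y_1,\dots,\y_r$ such that, with a universal sign,
\[
m=\pm\sum_{k=1}^r\big\langle s(v)-s(\y_k),[F]\big\rangle .
\]
\end{proposition}

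\begin{proof}
\emph{Step 1: a marking by fingers.} Choose disjoint embedded arcs in $\Sigma$ from $\alpha_i$ to $\beta_i$, $i=1,\dots,d$, transverse to the curves. Subdivide them by stabilizations. At each stabilization the incoming segment ends on the new $\beta$-curve and the outgoing one starts on the new $\alpha$-curve. We arrange that each segment crosses at most one strand. Along each segment push out fingers from the curves at its two ends, until their tips overlap in a small bigon. A $\beta$-strand on the way is crossed by the $\alpha$-finger, and an $\alpha$-strand by the $\beta$-finger. Mark the corner of the bigon that is positive when both curves are oriented from it towards the other corner, and use these orientations. The bigon then lies in the first quadrant.

Repeat this construction along an embedded oriented multicurve $\ell$, with at least one stabilization on each component. Here an earlier finger is crossed as if it were a single strand. We obtain a marked diagram $\HH$, with multipoint $\x$. Replacing the marked points along $\ell$ by the crossings created by the stabilizations along $\ell$ gives a multipoint $\x'$. Its $\Spinc$ structure does not depend on $\ell$, by Lemma \ref{lem:moves}, and $[\gamma_\x-\gamma_{\x'}]=[\ell]$. As $H_1(\Sigma)\to H_1(M)$ is onto, \eqref{eq:spinc} lets us choose $\ell$ with $s(\x)=s(v)$. By Proposition \ref{prop:kappa} we may assume that $\HH$ carries $v$. Note that $\HH$ comes from an iterated stabilization $\HH_1$ of $\HH_0$ by pushing one finger out of every curve.

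\emph{Step 2: the fingers have degree zero.} By Lemma \ref{lem:rank}, we can delete the corners of the bigons and put $\Lambda$ at the tip of each $\alpha$-finger and $\lambda'$ at the tip of each $\beta$-finger.

An $\alpha$-finger turns left at its tip, and its inside is the side $0\le\theta\le\pi$ of the marked disc. In the notation of Lemma \ref{lem:local}, the normal of the strand entering the disc has $\sigma=-3\pi/2$. That of the strand leaving it has $\sigma=\pi/2$, hence $\sigma=3\pi/2$ after the turn. So wherever the finger crosses a $\beta$-strand, the maps on the outgoing and incoming strands have the form $T$ and $TS^{-3}$. The $\beta$-strand meets the outgoing strand first if that crossing is positive. Otherwise it meets it second, and $T$ is an anti-isomorphism. Therefore the finger acts as a single $\alpha$-strand along which $\Lambda_{(1)}S^{-3}(\Lambda_{(3)})$ is comultiplied, while the rest of the curve receives $\Lambda_{(2)}$. By \eqref{eq:finger}, we can replace these two elements by $a$ and $\Lambda$.

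A $\beta$-finger turns right at its tip. Its incoming strand has $\sigma=3\pi/2$ and its outgoing strand has $\sigma=-3\pi/2$, where now $|\theta|\le\pi/2$. The same argument shows that it acts as a single $\beta$-strand. If $h$ is the product along this strand and $y$ the product along the rest of the curve, they are evaluated by $\lambda'(h_{(1)}yS^{-3}(h_{(2)}))=\zeta(h)\lambda'(y)$.

\emph{Step 3: counting degrees.} Expand the resulting network in homogeneous bases. Since $a$ and $\zeta$ have degree zero and there are no negative degrees, all legs on the fingers have degree zero in a non-zero term. The degrees $n_p\ge0$ at the crossings $p$ of $\HH_1$ then add up to $r$ along each curve. Each bigon transports degree $r$ backwards along the arc of its marked corner, so the exponent of $t$ in this term is $\phi(\sum n_p\gamma_p-r\gamma_\x)$.

By K\H{o}nig's theorem, an $r$-regular bipartite multigraph is a union of $r$ perfect matchings. So $\sum n_p\gamma_p=\sum_k\gamma_{\y_k}$ for multipoints $\y_1,\dots,\y_r$ of $\HH_1$. These correspond to multipoints of $\HH_0$, and their $\Spinc$ structures are the same in $\HH_0$, $\HH_1$ and $\HH$. Now apply \eqref{eq:spinc}.
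\end{proof}

\subsection{Euler numbers}\label{ss:euler}

Let $F\subset M$ be a properly embedded oriented surface that meets $\gamma$ in arcs running from $R_-$ to $R_+$. Put
\[
c(F)=\tfrac12|F\cap s(\gamma)|-\chi(F).
\]
The \emph{sutured Thurston norm} $x^s(\phi)$ is the minimum of $\sum_i\max(0,c(F_i))$ over all such $F$ dual to $\phi$, where the $F_i$ are the components of $F$; see \cite{FJR}.

We may assume that $v_0$ is tangent to $F$ along $\partial F$. The positive normal of $F$ is then a section of $E_v$ over $\partial F$, and we let $e(v,F)\in\Z$ be the relative Euler number. It depends on $v$ only through $s(v)$. Since $\chi(S^2)=2$, we have, with a universal sign,
\begin{equation}\label{eq:euler}
e(v,F)-e(v',F)=\pm2\langle s(v)-s(v'),[F]\rangle .
\end{equation}

\begin{lemma}\label{lem:adapted}
If every component of $F$ meets both $R_-$ and $R_+$, there is a Heegaard diagram all of whose multipoints satisfy $|e(s(\y),F)|\le c(F)$.
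\end{lemma}

\begin{proof}
We may assume $F\neq\emptyset$. View $F$ as a cobordism from $F\cap R_-$ to $F\cap R_+$. By hypothesis it has a gradient-like field whose zeros are all saddles. Their number is $\chi(F\cap R_-)-\chi(F)=c(F)$. Extend this field to $F\times[-1,1]$ by adding $s\,\partial_s$, so that the saddles have index one.

The rest of $M$ is a cobordism from $F\times\{\pm1\}$ and the rest of $R_-$ to the rest of $R_+$, and each of its components meets both ends. So the field extends to a gradient-like field $\xi$ on $M$ with zeros of index one and two only. The stable manifolds of the saddles lie in $F$. A generic choice of $\xi$ is therefore Morse--Smale, and it defines a Heegaard diagram.

Let $\y$ be a multipoint. Since $F$ is invariant under the flow and contains no zero of index two, the trajectories $\gamma_\y$ meet $F$ only at the saddles, one starting at each. Push $F$ slightly off each saddle, to the side opposite to that trajectory. On the new surface $s(\y)$ is represented by $\xi$. The field $\partial_s$ is parallel to $\xi$ at exactly one point near each saddle, and this point contributes $\pm1$ to the Euler number. So $e(s(\y),F)$ is a sum of $c(F)$ signs.
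\end{proof}

By Proposition \ref{prop:support}, \eqref{eq:euler} and Lemma \ref{lem:adapted}, there is a universal sign $\varepsilon$ such that, for $F$ as in the lemma, every exponent $m$ of $I_H^{\rho,\phi}(M,\gamma,v)$ satisfies
\begin{equation}\label{eq:adj}
|2\varepsilon m-r\,e(v,F)|\le r\,c(F).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $F$ realize $x^s(\phi)$ with as few components as possible. Then no non-empty union of its components is null-homologous in $H_2(M,\partial M)$. Consequently, from any region of $M\setminus F$ one can reach every other region by a path that crosses $F$ only positively. Indeed, the frontier of the union of the regions that can be reached is a coherently oriented, null-homologous union of components of $F$, so it is empty. The same holds for negative paths.

From each component of $F$ choose a positive path to $R_+$ that leaves on its positive side, and a negative path to $R_-$ that leaves on its negative side. Take these paths disjoint and embedded. Push all sheets of $F$ met by each path along it to the boundary, forming nested tubes, and remove the discs at their tips. This gives a surface $F'$ dual to $\phi$ to which \eqref{eq:adj} applies. If $k$ discs were removed, then $c(F')=c(F)+k$. The positive normal of each removed disc agrees with $v_0$, so each disc has Euler number $1$ and $e(v,F')=e(v,F)-k$. Thus \eqref{eq:adj} gives
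\[
2\varepsilon m\le r\big(e(v,F)+c(F)\big).
\]
Now use instead positive paths to $R_-$ and negative paths to $R_+$. Each removed disc has Euler number $-1$, and \eqref{eq:adj} gives
\[
2\varepsilon m\ge r\big(e(v,F)-c(F)\big).
\]
So any two exponents differ by at most $r\,c(F)\le r\,x^s(\phi)$.
\end{proof}

\subsection{Corollaries}

Give a knot exterior two meridional sutures. A Seifert surface of genus $g$ then has $c(F)=2g$.

\begin{corollary}
Let $K$ be a knot in a closed oriented 3-manifold, and let $\phi$ be dual to a Seifert surface of genus $g$. Then $\deg I_H^{\rho,\phi}\le2gr$ on the exterior of $K$, for all $v$ and $\rho$.
\end{corollary}

Now let $K\subset S^3$ be an oriented knot with Seifert surface $F$, let $\phi$ be dual to $F$, and let $H$ be the Taft algebra of Example \ref{ex:taft}. Here $r=N-1$ and $\kappa=q^{1-N}=q$. The number $e(v,F)$ is even, by \eqref{eq:euler} and the proof of Lemma \ref{lem:adapted}, so a unique $\Spinc$ structure has $e(v,F)=0$. Take $v$ in it. The bundle $E_v$ is trivial, and $H_1(E_v)$ is freely generated by the fibre and by the lift of a suture given by its tangent vector. Let $\rho$ be the abelian twisted representation that is trivial on this lift. It is also trivial on the lift of the other suture, because $R_-$ is an annulus. By Theorem \ref{T1},
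\[
P_q(K;t)=I_H^{\rho,\phi}(M,\gamma,v)
\]
is a knot invariant, well defined up to powers of $q$.

\begin{corollary}\label{cor:trefoil}
The values of $P_q$ on the two trefoils are
\[
\sum_{i+j<N}\binom{i+j}{i}_{q}t^{i-j}\qquad\text{and}\qquad\sum_{i+j<N}\binom{i+j}{i}_{q^{-1}}t^{i-j},
\]
where $i,j\ge0$. They attain the bound of Theorem \ref{T3}, and they are not proportional if $N\ge3$.
\end{corollary}

\begin{proof}
Use the standard genus one diagram of a trefoil \cite[Figure 1]{LN1} and its mirror image. There are three crossings, and two bigons, each containing a component of $\partial\Sigma$. The bigons occupy opposite quadrants at a common corner $x$, which we mark and make positive.

Let $p$ be the other corner of one of the bigons. Consider the loop just inside this bigon that follows $\alpha$ from $x$ to $p$ and returns along $\beta$. Then $T_x^{-1}T_p$ is the monodromy along the tangent lift of this loop. Indeed, the two differ by a power of $S^2$ that depends only on a neighbourhood of the boundary of the bigon, and they agree for an empty bigon by \eqref{eq:bigon}. Our two loops are parallel to the sutures and represent opposite meridians. So the two maps $T_x^{-1}T_p$ are $\Theta_t$ and $\Theta_t^{-1}$.

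If the bigons are in the second and fourth quadrants, the unmarked crossings occur in opposite orders on $\alpha$ and $\beta$. In the mirror diagram they occur in the same order. As $T_x$ is an anti-isomorphism, we get respectively, up to $t\leftrightarrow t^{-1}$,
\[
\Phi(h)=\Theta_t(h_{(1)})\,\Theta_t^{-1}(h_{(2)})\qquad\text{and}\qquad\Phi(h)=\Theta_t^{-1}(h_{(2)})\,\Theta_t(h_{(1)}).
\]
For $h=X^nK^l$, the term $(i,j)$ of \eqref{eq:taft} gives $\binom ni_qt^{i-j}X^nK^{j+2l}$ times $q^{j(j+l)}$ in the first case and times $q^{il}$ in the second. It contributes to the trace exactly when $l\equiv-j\pmod N$. The two factors are then $1$ and $q^{-ij}$, and $q^{-ij}\binom{i+j}i_q=\binom{i+j}i_{q^{-1}}$. This gives the stated sums.

Both exponents $\pm(N-1)$ occur, and $c(F)=2$ for a Seifert surface of genus one. So \eqref{eq:adj} forces $e(v,F)=0$, and we have used the correct $\Spinc$ structure. It also follows that the bound is attained. Finally, both sums have leading coefficient $1$, while for $N\ge3$ their coefficients of $t^{N-3}$ are $1-q^{-1}$ and $1-q$.
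\end{proof}

A reflection of $S^3$ identifies the pairs $(M,R_-)$ of the two trefoils, and with them all their twisted Reidemeister torsions. So $I_H^\rho$ is not determined by these torsions.

\begin{remark}\label{rem:ado}
For $N=2$ the sums above are $t+1+t^{-1}$, the Alexander polynomial at $-t$ up to sign. For $N=4$ and $q=i$, the first sum equals $i\cdot\mathrm{ADO}_4(3_1,-it)$ in the normalization of the table in \cite{LNV}. We expect $P_q$ to be the ADO polynomial for all knots, up to such rescalings, but we have not proved this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGG} P.~Bellingeri, S.~Gervais, and J.~Guaschi, \emph{Lower central series of Artin--Tits and surface braid groups}, J. Algebra \textbf{319} (2008), 1409--1427.

\bibitem{BP} R.~Benedetti and C.~Petronio, \emph{Branched standard spines of 3-manifolds}, Lecture Notes in Math., vol. 1653, Springer, 1997.

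\bibitem{FJR} S.~Friedl, A.~Juh\'asz, and J.~Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011), 431--478.

\bibitem{FK} S.~Friedl and T.~Kim, \emph{The Thurston norm, fibered manifolds and twisted Alexander polynomials}, Topology \textbf{45} (2006), 929--953.

\bibitem{HR} Y.~Huang and V.~G.~B. Ramos, \emph{An absolute grading on Heegaard Floer homology by homotopy classes of oriented 2-plane fields}, arXiv:1112.0290.

\bibitem{Juh} A.~Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 1429--1457.

\bibitem{JTZ} A.~Juh\'asz, D.~P. Thurston, and I.~Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, arXiv:1210.4996.

\bibitem{Kup1} G.~Kuperberg, \emph{Involutory Hopf algebras and 3-manifold invariants}, Internat. J. Math. \textbf{2} (1991), 41--66.

\bibitem{Kup2} G.~Kuperberg, \emph{Non-involutory Hopf algebras and 3-manifold invariants}, Duke Math. J. \textbf{84} (1996), 83--129.

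\bibitem{Les} C.~Lescop, \emph{A combinatorial definition of the $\Theta$-invariant from Heegaard diagrams}, arXiv:1402.2261.

\bibitem{LN1} D.~L\'opez Neumann, \emph{Kuperberg invariants for balanced sutured 3-manifolds}, arXiv:1904.05786.

\bibitem{LN2} D.~L\'opez Neumann, \emph{Twisting Kuperberg invariants via Fox calculus and Reidemeister torsion}, arXiv:1911.02925.

\bibitem{LNV} D.~L\'opez Neumann and R.~van der Veen, \emph{Genus bounds for twisted quantum invariants}, arXiv:2211.15010.

\bibitem{LNV2} D.~L\'opez Neumann and R.~van der Veen, \emph{Top coefficients of ADO invariants are Murasugi-sum multiplicative}, arXiv:2610.08638.

\bibitem{MST} S.~M. Mihalache, S.~Suzuki, and Y.~Terashima, \emph{Quantum invariants of closed framed 3-manifolds based on ideal triangulations}, arXiv:2209.07378.

\bibitem{Rad} D.~E. Radford, \emph{Hopf algebras}, Series on Knots and Everything, vol.~49, World Scientific, 2012.

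\bibitem{Thu} D.~P. Thurston, \emph{Hopf algebras and framed sutured 3-manifolds}, preliminary report on joint work with R.~van der Veen, AMS meeting abstract 1163-57-1271 (2020).

\bibitem{Wal} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
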